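\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\eps{\varepsilon}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{One-relator groups and Wall's amalgam question}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wall asked which one-relator groups are amalgamated free products; the case left open is that of torsion-free groups on two generators. We prove that every such group is a proper amalgam of finitely generated groups, unless it is the mapping torus of an injective endomorphism of a finitely generated free group. We do not classify the mapping tori that are amalgams, but we answer the question whenever a generator occurs exactly three times in the relator. In particular, there are free-by-cyclic one-relator groups with fibres of every rank, including a hyperbolic one, that are not amalgams. We also answer, in the negative, Son's question on the last remaining case of the Fine--Peluso amalgam conjecture.
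\end{abstract}

\section{Introduction}

In 1979, Wall published a problem about the decompositions of one-relator groups as amalgams. A decomposition $G=A*_CB$ is \emph{non-trivial} if $A\neq C\neq B$. It is \emph{proper} if, in addition, $C$ has index at least three in one of the factors. A group with a proper decomposition contains a non-abelian free group, while a non-trivial decomposition that is not proper gives a surjection onto the infinite dihedral group $D_\infty$. A proper decomposition with finitely generated factors is called a \emph{Baumslag--Shalen decomposition}.

\begin{question}[{Wall \cite[F2]{wall}; see \cite[Question 2.3.26]{lnb}}]\label{q:wall}
Which one-relator groups have a proper decomposition?
\end{question}

Baumslag and Shalen found such a decomposition whenever there are at least three generators \cite{bs}, and Benyash-Krivets did so for two-generator groups with torsion \cite{bk}. This note deals with the torsion-free two-generator groups. By a \emph{mapping torus} we mean a group
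\[
\langle F,s\mid s^{-1}fs=\phi(f),\ f\in F\rangle,
\]
where the \emph{base} $F$ is a finitely generated free group, possibly trivial, and $\phi$ is an injective endomorphism of $F$.

\begin{theorem}\label{thm:main}
Let $G$ be a two-generator one-relator group. If $G$ has no Baumslag--Shalen decomposition then, for every epimorphism $\chi:G\to\ZZ$, the group $G$ is a mapping torus with base contained in $\ker\chi$.
\end{theorem}

The decomposition comes from a test that is easy to apply. Lift the relator to the infinite cyclic cover determined by $\chi$. If neither the highest nor the lowest letter occurs just once, then $G$ is a proper amalgam (Lemma \ref{lem:criterion}).

Theorem \ref{thm:main} answers Question \ref{q:wall} outside the class of mapping tori. Inside that class the solvable groups $BS(1,n)$ clearly have no proper decomposition, and one might hope that there are no other exceptions. Our second theorem shows that there are many. Suppose that $x$ occurs exactly three times, counting both signs, in a cyclically reduced word in $x$ and $t$. After inversion, cyclic permutation and a substitution $x\mapsto xt^i$, the word defines one of the groups
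\[
G^{\eps}_{p,q}=\langle x,t\mid x^2t^px^{\eps}t^q\rangle,
\]
where $\eps=\pm1$, and $pq\neq0$ if $\eps=-1$.

\begin{theorem}\label{thm:three}
The group $G^\eps_{p,q}$ has a Baumslag--Shalen decomposition if $\gcd(p,q)\neq1$, or if $\eps=-1$ and $p=q$. In all other cases it has no non-trivial decomposition as an amalgam.
\end{theorem}

We stress that these results fall short of a full answer to Question \ref{q:wall}. We have no criterion for a general mapping torus, and Remark \ref{rem:ascending} gives further mapping tori that are not amalgams.

Since mapping tori are residually finite \cite{borisovsapir}, Theorem \ref{thm:main} and \cite{bs} have the following consequence. It applies, for instance, to the Baumslag--Gersten group.

\begin{corollary}
Every finitely generated one-relator group that is not residually finite has a Baumslag--Shalen decomposition.
\end{corollary}

At the other extreme, there are one-relator groups whose only splitting is a fibration over $\ZZ$. Throughout, we write $a_i=t^{-i}at^i$.

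\begin{corollary}
For $k\geq2$, the group $\Gamma_k=\langle a,t\mid a_k=a_0a_1\rangle\cong F_k\rtimes\ZZ$ is not a non-trivial amalgam, and $F_k$ acts trivially on every minimal $\Gamma_k$-tree. The group $\Gamma_3$ is hyperbolic.
\end{corollary}

\begin{proof}
Setting $x=at^{-1}$ identifies $\Gamma_k$ with $G^{-1}_{1-k,k}$, so Theorem \ref{thm:three} applies. More precisely, Lemma \ref{lem:three} below shows that every action on a tree fixes a point or an end. In the second case, translation towards the end is a homomorphism to $\ZZ$, which kills $F_k=[\Gamma_k,\Gamma_k]$. Being finitely generated, $F_k$ then fixes a ray. In both cases the fixed set of $F_k$ is a non-empty invariant subtree, which proves the second assertion.

For $k=3$, the characteristic polynomial of the monodromy is $z^3-z-1$, the minimal polynomial of a Pisot number. By \cite{gs}, the monodromy has no non-trivial periodic conjugacy class, and so $\Gamma_3$ is hyperbolic by \cite{brinkmann}.
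\end{proof}

Fine and Peluso conjectured that a torsion-free one-relator group has a Baumslag--Shalen decomposition in which $C$ is free and each factor is free or one-relator \cite{fp}. Son recently proved this for three or more generators, and asked whether it holds for those torsion-free two-generator one-relator groups that have some proper decomposition \cite[Question 8.1]{son}. The answer is no.

\begin{corollary}\label{cor:son}
Let $m$ and $n$ be coprime, with $|m|,|n|\geq2$. Then
\[
G=BS(m,n)=\langle a,t\mid t^{-1}a^mt=a^n\rangle
\]
has a Baumslag--Shalen decomposition, but has no non-trivial decomposition $A*_CB$ with $C$ free.
\end{corollary}

\begin{proof}
The relator is $a_1^ma_0^{-n}$, so the first assertion follows from Lemma \ref{lem:criterion}.

Suppose that $G=A*_CB$ is non-trivial with $C$ free, and let $T$ be the Bass--Serre tree. As $|m|\neq|n|$, the element $a$ is elliptic. The subgroup $\langle a\rangle$ is commensurated by $G$, so the points fixed by some non-trivial power of $a$ form an invariant subtree, which must be $T$. Thus the free group $C$ commensurates its infinite cyclic subgroup $C\cap\langle a\rangle$. It follows that $C$ is cyclic and commensurable with $\langle a\rangle$.

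In $G/\ncl{C}$, the image of $a$ has finite order. Since $a^m$ and $a^n$ are conjugate and $\gcd(m,n)=1$, this order is prime to $mn$. Hence the image of $\langle a\rangle$ is normal, and $G/\ncl{C}$ is a metabelian group that maps onto $\ZZ$. Such a group is not a non-trivial free product. We may therefore assume that $A$ is the normal closure of $C$ in $A$. Note that $A$ is finitely generated, because $G$ and $C$ are.

Now let $A$ act on the Bass--Serre tree of the defining HNN extension of $G$. The stabilizers are cyclic, and $C$ fixes a vertex. If $A$ fixes a vertex then $A$ is cyclic, so $A=C$, which is excluded. Otherwise, the minimal $A$-invariant subtree expresses $A$ as a finite graph of cyclic groups with at least one edge. This graph is a tree, since $A$ is generated by elliptic elements. Choose a vertex whose group contains a conjugate of $C$, and a different vertex $v$ which is a leaf, with incident edge $e$. By minimality, $A_e\neq A_v$. Killing all the vertex groups other than $A_v$ maps $A$ onto $A_v/A_e\neq1$ and kills $C$, a contradiction.
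\end{proof}

The closest earlier work is \cite{son}. There, too, an HNN extension is converted into an amalgam, and Lemma \ref{lem:fold} is \cite[Proposition 3.1]{son}, for one stable letter, without the hypothesis that the two associated subgroups generate a free product. Son uses a third generator to add free letters to the base group. With two generators this is impossible. We instead put two lifts of the relator in the base, and use the tree on which the base then acts. Edge groups with small intersections were used by Minasyan and Osin \cite{mo} to prove acylindrical hyperbolicity for one-relator groups. The link between the extreme letters of a relator and mapping tori is classical; see \cite{brown}.

We need three standard results. A \emph{Magnus subgroup} of $\langle X\mid r\rangle$, where $r$ is cyclically reduced, is one generated by a subset of $X$ that omits a letter occurring in $r$.

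\begin{theorem}[Magnus, see \cite{ls}; Bagherzadeh \cite{bagherzadeh}]\label{thm:classical}
Let $M$ be a Magnus subgroup of $H=\langle X\mid r\rangle$.
\begin{enumerate}
\item[(i)] $M$ is free on the given generators.
\item[(ii)] Any word with the same normal closure as $r$ in the free group on $X$ is conjugate to $r^{\pm1}$.
\item[(iii)] If $h\in H\smallsetminus M$ then $M\cap hMh^{-1}$ is cyclic, possibly trivial.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:proper}
If $x\in X$ occurs more than once in $r$, then $M=\langle X\smallsetminus\{x\}\rangle$ is a proper subgroup of $H$. Indeed, suppose that $x$ is equal in $H$ to a word $v$ in the other letters. By (i), $r$ and $xv^{-1}$ have the same normal closure, which contradicts (ii).
\end{remark}

\section{Amalgams and trees}

Trees are simplicial, actions are without inversions, and a \emph{path} is a finite geodesic with at least one edge. If $K$ acts on a tree then $K_\gamma$ denotes the pointwise stabilizer of $\gamma$. We refer to \cite{serre,cm} for the basic facts about isometries of trees.

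\subsection{Constructing an amalgam}

We begin by changing the stable letter of an HNN extension.

\begin{lemma}\label{lem:fold}
Let $\theta:P\to Q$ be an isomorphism between finitely generated subgroups of a finitely generated group $K$, and let
\[
G=\langle K,t\mid t^{-1}ut=\theta(u),\ u\in P\rangle.
\]
If $C=\langle P,g^{-1}Qg\rangle\neq K$ for some $g\in K$, then $G$ has a Baumslag--Shalen decomposition.
\end{lemma}

\begin{proof}
Form the HNN extension
\[
B=\langle C,s\mid s^{-1}us=g^{-1}\theta(u)g,\ u\in P\rangle.
\]
Then $K*_CB$ is obtained from $K$ by adjoining $s$ with the same relations, and the substitution $s=tg$ identifies it with $G$. Both factors are finitely generated, $C\neq K$, and $C$ has infinite index in $B$.
\end{proof}

In our application, $K$ is itself an amalgam of $P$ and $Q$. For the rest of this subsection, let $K=P*_RQ$ be a non-trivial decomposition, let $T$ be its Bass--Serre tree, and let $N\leq R$ be the kernel of the action on $T$. Every vertex has type $P$ or type $Q$, and has valence at least two.

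Any two paths $\gamma$ and $\delta$ have translates that lie on a common path, as far apart as we like. To see this, prolong $\gamma$ until its last edge, oriented along the path, starts at a vertex of the same type as the first vertex of $\delta$. Then translate the first edge of $\delta$ onto that last edge.

\begin{lemma}\label{lem:pingpong}
If $K_\gamma=N$ for some path $\gamma$, then $\langle P,g^{-1}Qg\rangle\neq K$ for some $g\in K$.
\end{lemma}

\begin{proof}
After dividing by $N$, we may assume that $K_\gamma=1$. Choose a path $[p,q]$, with $p$ of type $P$ and $q$ of type $Q$, that is a concatenation
\[
[p,x]\cup[x,y]\cup[y,q],
\]
where $[x,y]$ is an edge and each of the other two pieces contains a translate of $\gamma$. Removing the interior of $[x,y]$ leaves two subtrees $X\ni x$ and $Y\ni y$.

Let $1\neq u\in K_p$. As $[p,x]$ has trivial stabilizer, $ux\neq x$. The geodesic from $p$ to any point of $uY$ passes through $ux$, which is at the same distance from $p$ as $x$, and so it does not pass through $x$. This and the symmetric argument give
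\[
uY\subseteq X\smallsetminus\{x\}\quad(1\neq u\in K_p),\qquad
vX\subseteq Y\smallsetminus\{y\}\quad(1\neq v\in K_q).
\]
Every point other than $p$ in the orbit of $p$ under $\langle K_p,K_q\rangle$ is obtained by applying non-trivial elements of $K_q$ and $K_p$ alternately, starting with $K_q$. Hence this orbit contains neither $x$ nor $y$. One of these vertices has type $P$, and so lies in $Kp$. Therefore $\langle K_p,K_q\rangle\neq K$, and it remains to conjugate $K_p$ to $P$.
\end{proof}

The next lemma will be used when the edge group is cyclic.

\begin{lemma}\label{lem:cyclic}
If $R/N$ is a finite cyclic group, then $K_\gamma=N$ for some path $\gamma$.
\end{lemma}

\begin{proof}
Choose $\gamma$ to minimize $d=|K_\gamma/N|$. Let $e$ be the edge stabilized by $R$, and let $D$ be the unique subgroup of order $d$ in $R/N$. Any path $\delta$ containing $e$ lies in a path $\sigma$ that also contains a translate of $\gamma$. By minimality, $K_\sigma/N$ has order $d$, so it equals $D$. Thus $D$ fixes $\delta$. These paths cover $T$, and so $D=1$.
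\end{proof}

\subsection{Ruling out an amalgam}

A non-trivial amalgam fixes neither a point nor an end of its Bass--Serre tree. We shall show that the groups excluded in Theorem \ref{thm:three} always do. The exponent sum of $x$ in the relator of $G^\eps_{p,q}$ is odd, so these groups do not map onto $D_\infty$. In particular, each of their non-trivial decompositions is proper.

\begin{lemma}\label{lem:three}
Let $\gcd(p,q)=1$. If $\eps=1$, assume that $0,p,q$ are distinct; if $\eps=-1$, assume that $|p|\neq|q|$. Then every action of $G=G^\eps_{p,q}$ on a tree fixes a point or an end.
\end{lemma}

\begin{proof}
Let $L$ be the fixed subtree of $t$ if $t$ is elliptic, and its axis otherwise. Consider the subtrees $L$, $xL$ and $x^2L$. The relation gives
\[
x^2L=t^{-q}x^{-\eps}L,\qquad x^{-2}L=t^px^\eps L.
\]
Translating by $1$, $x^{-1}$ and $x^{-2}$ therefore takes our three subtrees to
\begin{equation}\label{eq:triples}
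\{L,\ xL,\ t^{-q}x^{-\eps}L\},\qquad
\{L,\ x^{-1}L,\ xL\},\qquad
\{L,\ x^{-1}L,\ t^px^\eps L\}.
\end{equation}
In each triple, any two members are at distance $d=d(L,xL)$.

Suppose first that $d>0$. In each triple, the bridges from $L$ to the other two members begin with the same edge, since otherwise those two members would be at distance at least $2d$. Let $e_{\pm1}$ be the first edge of the bridge from $L$ to $x^{\pm1}L$. Then
\[
e_1=t^{-q}e_{-\eps},\qquad e_{-1}=e_1,\qquad e_{-1}=t^pe_\eps.
\]
So $t^p$ and $t^q$ fix $e_1$, and hence so does $t$. This is absurd, as $e_1$ does not lie in $L$.

Therefore $d=0$, and by Helly's property for trees the three subtrees have non-empty intersection $I$. Put $J_{\pm1}=L\cap x^{\pm1}L$, so that $xJ_{-1}=J_1$. By \eqref{eq:triples}, each of
\begin{equation}\label{eq:overlaps}
J_1\cap t^{-q}J_{-\eps},\qquad J_{-1}\cap J_1,\qquad J_{-1}\cap t^pJ_\eps
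\end{equation}
is a translate of $I$.

If $t$ is elliptic, choose $v\in J_{-1}\cap J_1$. Then $t$ fixes $x^{-1}v$, $v$ and $xv$, and applying the relator to $v$ gives $x^{2+\eps}v=v$. Thus $x$ is elliptic, and so fixes the midpoint of $[v,xv]$. That point lies in $L$, and is therefore fixed by $G$.

If $t$ is hyperbolic, identify $L$ with $\RR$, on which $t$ acts as translation by $\tau>0$. The sets $J_{\pm1}$ are isometric closed intervals. Suppose that they are bounded, of length $\ell$, with $J_1=J_{-1}+c$. Two intervals of length $\ell$ that meet and differ by a translation $s$ intersect in an interval of length $\ell-|s|$. Comparing the intervals in \eqref{eq:overlaps}, we find that
\[
|c+q\tau|=|c|=|c+p\tau|\quad\text{if }\eps=1,\qquad
|q|\tau=|c|=|p|\tau\quad\text{if }\eps=-1.
\]
Both contradict the hypotheses. Suppose next that $J_1$ and $J_{-1}$ are rays pointing in opposite directions. Then the second interval in \eqref{eq:overlaps} is bounded. The third is unbounded if $\eps=-1$, and differs from the second in length by $|p|\tau$ if $\eps=1$, which is again a contradiction.

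Two possibilities remain. If $J_1$ and $J_{-1}$ are rays pointing in the same direction, then $x$ and $t$ fix their common end. If $J_{\pm1}=L$ then $G$ preserves $L$, and it fixes both ends because it does not map onto $D_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Let $d=\gcd(p,q)$. If $d=0$ then the group is $\ZZ/3*\ZZ$. If $d\geq2$ then
\[
G^\eps_{p,q}=\langle x,s\mid x^2s^{p/d}x^\eps s^{q/d}\rangle*_{s=t^d}\langle t\rangle,
\]
and this is a non-trivial decomposition by Theorem \ref{thm:classical}(i) and Remark \ref{rem:proper}. If $\eps=-1$ and $p=q=\pm1$ then the relator is $x^3y^2$ in the basis $x$, $y=x^{-1}t^p$, and the group is $\langle x\rangle*_{x^3=y^{-2}}\langle y\rangle$. All these decompositions are proper and have finitely generated factors.

For the converse, Lemma \ref{lem:three} leaves only a few pairs with $d=1$. If $\eps=1$ and two of $0,p,q$ coincide, then the relator is conjugate to $x^3t^{\pm1}$ or $x(xt^{\pm1})^2$, and the group is $\ZZ$. If $\eps=-1$ and $p=-q$, then the group is $BS(1,2)$. These groups are solvable, so they have no proper decomposition, and hence no non-trivial one.
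\end{proof}

\begin{remark}\label{rem:ascending}
There are also non-solvable examples in which $\phi$ is not surjective. For $n\geq3$, the group $G=\langle a,t\mid a_2=a_1a_0^n\rangle$ is a mapping torus with base $F=\langle a_0,a_1\rangle$. Let $G$ act on a tree, with translation length function $\|\cdot\|$, and put $\ell=\|a\|$. Then
\[
\|a_0^{-1}a_1\|=\|a_1^{-1}a_2\|=n\ell,\qquad \|a_1a_0^n\|=\ell.
\]
If $\ell>0$, the first equation shows that the axes of $a_0$ and $a_1$ are disjoint. But then $\|a_1a_0^n\|>(n+1)\ell$, contradicting the second. So $a_0$, $a_1$ and $a_0^{-1}a_1$ are elliptic, and $F$ fixes a point $v$. Since $t^{-1}Ft\leq F$, it fixes $t^iv$ for every $i\geq0$. If $t$ is elliptic then $G$ fixes the midpoint of $[v,tv]$, and otherwise $G$ fixes the attracting end of $t$. Hence $G$ is not a non-trivial amalgam.
\end{remark}

\section{A cyclic covering argument}

To prove Theorem \ref{thm:main}, we must put a one-relator group in the form required by Lemmas \ref{lem:fold} and \ref{lem:pingpong}. Let $G=\langle a,t\mid w\rangle$, where $w\neq1$ has exponent sum zero in $t$. The kernel of the exponent sum on the free group has basis $\{a_i\}$. After conjugation, $w$ is therefore a cyclically reduced word
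\[
r=r(a_0,\ldots,a_k)
\]
in which both the lowest letter $a_0$ and the highest letter $a_k$ occur.

Assume for now that $k\geq1$, and that each of $a_0$ and $a_k$ occurs more than once. Let $r'=r(a_1,\ldots,a_{k+1})$ be the next lift of the relator, and set
\[
P=\langle a_0,\ldots,a_k\mid r\rangle,\qquad
Q=\langle a_1,\ldots,a_{k+1}\mid r'\rangle.
\]
The letters $a_1,\ldots,a_k$ freely generate a Magnus subgroup $R$ of both groups, and it is proper in both by Remark \ref{rem:proper}. Thus
\[
K=\langle a_0,\ldots,a_{k+1}\mid r,r'\rangle=P*_RQ
\]
is a non-trivial amalgam. The shift $\theta(a_i)=a_{i+1}$ is an isomorphism $P\to Q$, and eliminating $a_1,\ldots,a_{k+1}$ shows that
\begin{equation}\label{eq:hnn}
G\cong\langle K,t\mid t^{-1}ut=\theta(u),\ u\in P\rangle.
\end{equation}
As before, let $T$ be the Bass--Serre tree of $P*_RQ$, let $e$ be the edge stabilized by $R$, and let $N$ be the kernel of the action.

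\begin{lemma}\label{lem:path}
There is a path $\gamma$ in $T$ with $K_\gamma=N$.
\end{lemma}

\begin{proof}
If some path has trivial stabilizer then $N=1$ and we are done, so assume that none has.

Let $\gamma$ and $\delta$ be paths of length two containing $e$, whose middle vertices are the two different ends of $e$. By Theorem \ref{thm:classical}(iii), $K_\gamma$ and $K_\delta$ are cyclic, and so they are infinite cyclic subgroups of $R$. For every $u\in R$, the union $u\gamma\cup\delta$ is a path, and hence
\[
uK_\gamma u^{-1}\cap K_\delta\neq1.
\]
Thus the free group $R$ commensurates an infinite cyclic subgroup. This forces $k=1$ and $R=\langle a_1\rangle$.

Any two edges lie on a common path, so $K$ commensurates $\langle a_1\rangle$. In particular, $P$ and $Q$ do. Applying $\theta^{-1}$ to $Q$, we see that $P$ commensurates $\langle a_0\rangle$ as well. For $i=0,1$, there is therefore a homomorphism $\lambda_i:P\to\QQ^\times$ defined by
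\[
\lambda_i(h)=n/m\quad\text{whenever}\quad h^{-1}a_i^mh=a_i^n,\ m\neq0.
\]
As $P$ has two generators and one relator, some homomorphism $P\to\ZZ$ is non-zero on one of the generators. Call this generator $a_i$, and the other $a_j$. Then $\lambda_i$ is trivial, so some non-trivial power $a_i^m$ commutes with $a_j$. It follows that $\lambda_j(a_i)^m=1$. Since also $\lambda_j(a_j)=1$, both $\lambda_0$ and $\lambda_1$ take values in $\{\pm1\}$.

From $\lambda_1(a_0)=\pm1$, we see that $a_0$ conjugates some non-trivial power of $a_1$ to itself or its inverse. Applying $\theta$ to the equation $\lambda_0(a_1)=\pm1$ gives the same conclusion for $a_2$. Hence $\langle a_1^n\rangle$ is normal in $K=\langle a_0,a_1,a_2\rangle$ for some $n>0$. This subgroup lies in $N$, so $R/N$ is finite cyclic and Lemma \ref{lem:cyclic} applies.
\end{proof}

We can now prove the test described in the introduction.

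\begin{lemma}\label{lem:criterion}
If each of $a_0$ and $a_k$ occurs more than once in $r$, then $G$ has a Baumslag--Shalen decomposition.
\end{lemma}

\begin{proof}
If $k=0$ then $G\cong\ZZ/n*\ZZ$ with $n\geq2$. Otherwise, Lemmas \ref{lem:path} and \ref{lem:pingpong} provide $g\in K$ with $\langle P,g^{-1}Qg\rangle\neq K$, and we apply Lemma \ref{lem:fold} to \eqref{eq:hnn}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $G$ has no Baumslag--Shalen decomposition. Then $G$ is not $\ZZ*\ZZ$, so the relator is non-trivial. Given $\chi$, the Euclidean algorithm provides a basis $a,t$ of the free group with $\chi(a)=0$ and $\chi(t)=1$. Write the relator as $r(a_0,\ldots,a_k)$, as above. By Lemma \ref{lem:criterion}, one of $a_0$ and $a_k$ occurs exactly once, and after replacing $t$ by $t^{-1}$ if necessary we may assume that $a_k$ does.

If $k=0$ then $G\cong\ZZ$, the mapping torus with trivial base. Otherwise, eliminating $a_k$ shows that $F=\langle a_0,\ldots,a_k\mid r\rangle$ is free on $a_0,\ldots,a_{k-1}$. By Theorem \ref{thm:classical}(i), the endomorphism $\phi$ of $F$ given by $\phi(a_i)=a_{i+1}$ for $i<k$ is injective. The group $G$ is the mapping torus of $\phi$, and $F\leq\ker\chi$.
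\end{proof}

\end{document}
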